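\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\inj}{\operatorname{inj}}
\newcommand{\conj}{\operatorname{conj}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\foc}{\operatorname{foc}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}
\title[Convexity radius and injectivity radius]{A Short Proof of the Local Estimates on Convexity Radius and Injectivity Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs, which involve no analysis of the cut locus, of three statements about a complete Riemannian manifold:
\begin{enumerate}
\item if $\inj(p)\ge 2r$ and every point of $B_r(p)$ has focal radius $\ge r$, then $\conv(p)\ge r$;
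\item $\inj(q)\ge\min\{\inj(p),\conj(q)\}-d(p,q)$ for all $p$ and $q$;
\item if $r\le\inj(p)$, a geodesic segment in $B_r(p)$ whose initial point has conjugate radius $\ge 2r$ is shorter than $2r$.
\end{enumerate}
They contain the three estimates that S.~Xu derived from a generalized Klingenberg's lemma. In the first one, Xu's hypothesis on the focal radius of $B_{\inj(p)}(p)$ is needed only on $B_r(p)$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is a connected complete Riemannian manifold without boundary, $B_r(p)\subset M$ is an open metric ball, and $D_r(p)=\{v\in T_pM:|v|<r\}$. The \emph{injectivity radius} $\inj(p)$ is the largest $r\le\infty$ such that $\exp_p$ embeds $D_r(p)$. The \emph{conjugate radius} $\conj(p)$ is the largest $r$ such that $\exp_p$ is non-singular on $D_r(p)$. The \emph{focal radius} $\foc(p)$ is the largest $r$ such that
\[
\langle J',J\rangle(t)>0\qquad(0<t<r)
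\]
for every non-zero normal Jacobi field $J$ with $J(0)=0$ along a unit-speed geodesic from $p$. For $U\subset M$, the numbers $\inj(U)$, $\conj(U)$ and $\foc(U)$ are the infima over $U$. An open set is \emph{convex} if each pair of its points has exactly one minimal geodesic in $M$, and this geodesic stays in the set. The \emph{convexity radius} $\conv(p)$ is the supremum of all $r$ such that every open ball inside $B_r(p)$ is convex.

Whitehead \cite{Wh} showed that $\conv(p)>0$. The classical quantitative form of his theorem requires an upper curvature bound and a lower bound on the injectivity radii of all points near $p$. Xu \cite[Theorem 1.1]{Xu} found an estimate that requires neither. Our main purpose is to give a simpler proof of it, and the proof yields a little more.

\begin{theorem}\label{thm-conv}
Let $0<r\le\infty$ satisfy
\begin{equation}\label{hyp}
\inj(p)\ge 2r\qquad\text{and}\qquad \foc(B_r(p))\ge r.
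\end{equation}
Then every open ball $B_s(q)\subset B_r(p)$ is convex. In particular, for $U=B_{\inj(p)}(p)$,
\begin{equation}\label{xu}
\conv(p)\ge\min\{\foc(U),\tfrac12\inj(p)\}=\min\{\foc(U),\tfrac14 l(p)\},
\end{equation}
where $l(p)$ is the least length of a non-constant geodesic loop at $p$, or $\infty$ if there is none.
\end{theorem}

Every positive $r\le\min\{\foc(U),\frac12\inj(p)\}$ satisfies (\ref{hyp}), so this includes the whole of Xu's theorem. The hypothesis (\ref{hyp}) is strictly weaker than his (Example \ref{ex}).

The same method gives his estimate on the decay of the injectivity radius.

\begin{theorem}[{\cite[Theorem 1.2]{Xu}}]\label{thm-inj}
All $p,q\in M$ satisfy
\[
\inj(q)\ge\min\{\inj(p),\conj(q)\}-d(p,q).
\]
Hence, in the absence of conjugate points, $\inj$ is $1$-Lipschitz or identically infinite.
\end{theorem}

\begin{remark}
With $\pi/(2\sqrt K)$ in place of $\foc(U)$ and $\pi/\sqrt K$ in place of $\conj(q)$, where $K$ is an upper curvature bound, these estimates are due to Mei. We know Mei's comparison argument only through the accounts in \cite[Remark 1.3]{Xu} and \cite[\S2.1]{HX}. The global formula $\conv(M)=\min\{\foc(M),\frac12\inj(M)\}$ is due to Dibble \cite{Dib}.
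\end{remark}

Gulliver \cite{Gu} bounded the length of a geodesic in a ball under curvature assumptions. Xu \cite[Theorem 1.6]{Xu} obtained the bound $2r$ for geodesics in $B_r(p)$ whenever $r\le\min\{\inj(p),\frac12\conj(U)\}$. It is enough to know the conjugate radius of one point.

\begin{theorem}\label{thm-length}
Let $0<r\le\inj(p)$. A geodesic segment in $B_r(p)$ that starts at a point $q$ with $\conj(q)\ge2r$ has length $<2r$.
\end{theorem}

The proof of (\ref{xu}) in \cite{Xu} has three parts. An open-and-closed argument reduces convexity to the absence of cut points. The perimeter of the triangle $pqx$ is then minimized over the cut points $x$ of $q$, and focal radii are used to show that the minimum point is not conjugate to $q$. Finally, the two-point Klingenberg's lemma of \cite{ISS,Xu2}, which is the hard part, produces a second geodesic from $p$ to $q$. The minimum point is only known to lie in $B_{2r}(p)$, so focal radii are needed on that larger ball.

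Our proof uses none of these parts. It applies one elementary fact three times: a shortest curve in a sublevel set of a convex function is a geodesic.
\begin{enumerate}
\item Applied in $D_r(z)$ for $z\in B_r(p)$, it shows that $d(z,\cdot)^2$ is strictly convex on $B_r(z)$, and that this ball is star-shaped about $p$.
\item Applied in the lens $B_r(x)\cap B_r(y)$, it joins the midpoints of any two geodesics from $x$ to $y$ of length $<2r$. They are critical points of a strictly convex function, so they coincide.
\item Applied in $B_s(q)$, it shows that this unique short geodesic lies in $B_s(q)$ if its endpoints do.
\end{enumerate}

\begin{remark}
The ingredients are old, and only their combination is new to our knowledge. Working in a tangent ball with the pullback metric is a standard device; see \cite[\S4]{CGT} and the proof of \cite[Theorem 1.6]{Xu}. Lemma \ref{lem-geod} is a classical connectedness result for convex domains (cf.\ \cite{Go,BCGS}). The function $d(x,\cdot)^2+d(y,\cdot)^2$ is, up to a factor, the energy of once-broken geodesics \cite[\S16]{Mi}, and we use it as in the uniqueness of the center of mass \cite{Ka}. The half-perimeter bound in Lemma \ref{lem-perim} also appears in \cite{Xu}. We do not treat Xu's results on the concentric convexity radius or on totally conjugate cut points.
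\end{remark}

Section 2 collects two standard lemmas. The three theorems are proved in Section 3, except for the equality in (\ref{xu}). That equality only rewrites the bound, and it is checked in Section 4, where the example is also given.

\section{Preliminaries on Focal Radius and Convex Functions}

Geodesics are parametrized on $[0,1]$ unless they are said to have unit speed, and $d_z$ denotes $d(z,\cdot)$. By the definition of $\inj(p)$, each $w\in B_{\inj(p)}(p)$ is reached from $p$ by exactly one geodesic of length $<\inj(p)$. This geodesic is minimal, and we write it as $[p,w]$.

For $R\le\conj(z)$ we always give $D_R(z)$ the pullback metric, so that $\exp_z:D_R(z)\to M$ is a local isometry. The segment from $0$ to $v$ has length $|v|$. By the Gauss lemma, $v\mapsto|v|$ is $1$-Lipschitz along curves.

\begin{lemma}\label{lem-hess}
If $r\le\foc(z)$, then $r\le\conj(z)$ and $v\mapsto|v|^2$ has positive definite Hessian on $D_r(z)$.
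\end{lemma}

\begin{proof}
The Jacobi fields in the definition of $\foc(z)$ do not vanish on $(0,r)$, so $r\le\conj(z)$. Put $\rho(v)=|v|$. At the origin, $\Hess\rho^2$ is twice the metric. Elsewhere
\[
\Hess\rho^2=2\,d\rho\otimes d\rho+2\rho\Hess\rho,\qquad \Hess\rho(\nabla\rho,\cdot)=0.
\]
A non-zero vector orthogonal to $\nabla\rho$ is a value of a normal Jacobi field $J$ along a unit-speed ray with $J(0)=0$, and $\Hess\rho(J,J)=\langle J',J\rangle>0$.
\end{proof}

\begin{lemma}\label{lem-geod}
Let $N$ be a Riemannian manifold, possibly incomplete. Let $f:N\to[0,a)$ be continuous and convex along geodesics, with $\{f\le b\}$ compact for all $b<a$. Then two points joined in $N$ by a curve of finite length $L$ are joined in $N$ by a geodesic of length $\le L$.
\end{lemma}

\begin{proof}
The curve lies in some $C=\{f\le b\}$ with $b<a$. By the Arzel\`a--Ascoli theorem there is a shortest curve $c$ in $C$ with the same endpoints. Any two sufficiently close points of $C$ are joined by a minimal geodesic of $N$, which stays in $C$ because $f$ is convex. Hence all short subarcs of $c$ are minimal in $N$, and $c$, taken with constant speed, is a geodesic.
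\end{proof}

\section{Lifted Geodesics and Midpoints}

In the first two lemmas we assume (\ref{hyp}).

\begin{lemma}\label{lem-ball}
Let $z\in B_r(p)$. Then $\exp_z:D_r(z)\to B_r(z)$ is a diffeomorphism, and $d_z^2$ is smooth with positive definite Hessian on $B_r(z)$. Moreover, $[p,w]\subset B_r(z)$ for every $w\in B_r(z)$.
\end{lemma}

\begin{proof}
Fix $\tilde p\in D_r(z)$ with $\exp_z\tilde p=p$, and let $v\in D_r(z)$. The broken segment from $\tilde p$ through $0$ to $v$ is shorter than $2r$. By Lemmas \ref{lem-hess} and \ref{lem-geod} with $f=|\cdot|^2$, there is a geodesic $c$ in $D_r(z)$ from $\tilde p$ to $v$ of length $<2r\le\inj(p)$. Its image is a geodesic from $p$ of the same length, so
\begin{equation}\label{lift}
\exp_z\circ\,c=[p,\exp_zv].
\end{equation}
Since $d\exp_z$ is invertible at $\tilde p$, equation (\ref{lift}) shows that the point $\exp_zv$ determines $c'(0)$, and therefore determines $v=c(1)$. Thus the local isometry $\exp_z$ is injective on $D_r(z)$.

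Each $w\in B_r(z)$ has a preimage of norm $d_z(w)$, given by a minimal geodesic. So $\exp_z$ is a Riemannian isometry of $D_r(z)$ onto $B_r(z)$ that carries $|\cdot|^2$ to $d_z^2$. The remaining assertions follow from Lemma \ref{lem-hess} and (\ref{lift}).
\end{proof}

\begin{lemma}\label{lem-unique}
For $x,y\in B_r(p)$ there is at most one geodesic in $M$ from $x$ to $y$ of length $<2r$.
\end{lemma}

\begin{proof}
Let $\gamma_0,\gamma_1$ be two such geodesics. Their midpoints $m_i=\gamma_i(\frac12)$ lie in the lens $\Lambda=B_r(x)\cap B_r(y)$. By Lemma \ref{lem-ball}, the function $F=d_x^2+d_y^2$ has positive definite Hessian on $\Lambda$. Each half of $\gamma_i$ is shorter than $r$, so it is the radial geodesic to $m_i$ in $B_r(x)$ or in $B_r(y)$. The Gauss lemma then gives
\[
\nabla F(m_i)=\gamma_i'(\tfrac12)-\gamma_i'(\tfrac12)=0\qquad(i=0,1).
\]

By Lemma \ref{lem-ball} again, the curve $[p,m_0]\cup[p,m_1]$ lies in $\Lambda$. So Lemma \ref{lem-geod}, with $f=\max\{d_x^2,d_y^2\}:\Lambda\to[0,r^2)$, gives a geodesic $\sigma$ in $\Lambda$ from $m_0$ to $m_1$. The derivative of $F\circ\sigma$ vanishes at both ends, and it would be strictly increasing if $\sigma$ were not constant. Hence $m_0=m_1$. As $\exp_x$ is injective on $D_r(x)$, we get $\frac12\gamma_0'(0)=\frac12\gamma_1'(0)$, and so $\gamma_0=\gamma_1$.
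\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-conv}]
Let $B_s(q)\subset B_r(p)$. Then $s\le r$. Indeed, if $r<\infty$, prolonging $[p,q]$ to length $r$ (in any direction if $q=p$) gives a point outside $B_r(p)$ at distance $\le r$ from $q$. So $d_q^2$ is convex on $B_s(q)$ by Lemma \ref{lem-ball}.

Any $x,y\in B_s(q)$ are joined through $q$ by a curve in $B_s(q)$ of length $<2r$. By Lemma \ref{lem-geod} with $f=d_q^2$, they are joined by a geodesic $\gamma$ in $B_s(q)$ of length $<2r$. By Lemma \ref{lem-unique}, every minimal geodesic of $M$ from $x$ to $y$ equals $\gamma$. Thus $B_s(q)$ is convex. This gives the inequality in (\ref{xu}); the equality is Proposition \ref{prop-loop}.
\end{proof}

We now drop (\ref{hyp}). Without convexity, a bound on the perimeter keeps shortest curves away from the boundary of a tangent ball.

\begin{lemma}\label{lem-perim}
Let $R\le\conj(q)$, and let $\tilde d$ be the Riemannian distance of $D_R(q)$. If $u,v\in D_R(q)$ satisfy $|u|+|v|+\tilde d(u,v)<2R$, then they are joined in $D_R(q)$ by a geodesic of length $\tilde d(u,v)$.
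\end{lemma}

\begin{proof}
Choose $L>\tilde d(u,v)$ with $|u|+|v|+L<2R$. Since $|\cdot|$ is $1$-Lipschitz, every point $w$ on a curve from $u$ to $v$ of length $\le L$ satisfies $2|w|\le|u|+|v|+L$. All these curves therefore lie in one compact subset of $D_R(q)$. The Arzel\`a--Ascoli theorem gives a curve of length $\tilde d(u,v)$, which is a geodesic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-inj}]
Put $R=\min\{\inj(p),\conj(q)\}$ and $a=d(p,q)$. We may assume $a<R$. Fix $\tilde p\in D_R(q)$ with $\exp_q\tilde p=p$ and $|\tilde p|=a$. If $|v|<R-a$, then
\[
\tilde d(\tilde p,v)\le|\tilde p|+|v|<R.
\]
By Lemma \ref{lem-perim}, $\tilde p$ is joined to $v$ by a geodesic of length $<R\le\inj(p)$. Its image is $[p,\exp_qv]$, so $\exp_qv$ determines $v$, exactly as after (\ref{lift}). Thus $\exp_q$ is injective and non-singular on $D_{R-a}(q)$, that is, $\inj(q)\ge R-a$.
\end{proof}

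\begin{proof}[Proof of Theorem \ref{thm-length}]
We may assume $r<\infty$. Suppose that a unit-speed geodesic $\gamma(t)=\exp_q(tu)$ stays in $B_r(p)$ for $0\le t\le2r$. Choose $\rho$ with
\[
\max_{0\le t\le 2r}d(p,\gamma(t))<\rho<r.
\]
Fix $\tilde p\in D_{2r}(q)$ with $\exp_q\tilde p=p$ and $|\tilde p|=d(p,q)<\rho$. The continuous function $h(t)=\tilde d(\tilde p,tu)$ on $[0,2r)$ satisfies $h(0)<\rho$, and $h(t)\ge t-|\tilde p|>\rho$ for $t$ near $2r$. So $h(t)=\rho$ for some $t$.

As $|\tilde p|+t+\rho<4r$, Lemma \ref{lem-perim} with $R=2r$ joins $\tilde p$ to $tu$ by a geodesic of length $\rho<\inj(p)$. Its image is minimal, so $d(p,\gamma(t))=\rho$. This contradicts the choice of $\rho$.
\end{proof}

\section{Geodesic Loops and an Example}

It remains to express the bound in (\ref{xu}) in terms of loops. Here, and nowhere else, we use Klingenberg's classical formula \cite{Kl} (see also \cite[Theorem 2.1]{Dib}): at every point of a complete Riemannian manifold,
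\[
\inj(p)=\min\{\conj(p),\tfrac12l(p)\}.
\]
The argument adapts Dibble's proof that $\foc(M)\le\frac12\conj(M)$.

\begin{proposition}\label{prop-loop}
For $U=B_{\inj(p)}(p)$,
\[
\min\{\foc(U),\tfrac12\inj(p)\}=\min\{\foc(U),\tfrac14l(p)\}.
\]
\end{proposition}

\begin{proof}
Put $L=\inj(p)$. If $L=\frac12l(p)$, there is nothing to prove. Otherwise $L=\conj(p)<\frac12l(p)$, and it suffices to show that $\foc(U)\le L/2$.

Suppose that $\foc(U)>L/2$. Take a unit-speed geodesic $\gamma$ from $p$ and a non-zero normal Jacobi field $J$ along it with $J(0)=J(L)=0$. Since $p\in U$, we have $\langle J',J\rangle(L/2)>0$. For $L/2<t<L$, let $J_t$ be the Jacobi field with $J_t(t)=0$ whose derivative at $t$ is the parallel translate of $J'(L)$. Since $\gamma(t)\in U$, running $\gamma$ backwards from $\gamma(t)$ gives $\langle J_t',J_t\rangle(L/2)<0$. Letting $t\to L$ yields $\langle J',J\rangle(L/2)\le0$, a contradiction.
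\end{proof}

Finally, the condition $\foc(B_r(p))\ge r$ in (\ref{hyp}) gives no positive lower bound on $\foc(U)$, or even on $\foc(B_{2r}(p))$.

\begin{example}\label{ex}
Let $0<\epsilon<1$. Give $\mathbb R^2$ the metric $dt^2+\varphi(t)^2d\theta^2$, where $\varphi$ is smooth and positive on $(0,\infty)$ and
\[
\varphi(t)=t\ \text{ for } t\le2,\qquad 1\le\varphi\le3\ \text{ on }[2-\epsilon,2+\epsilon],\qquad \varphi'(2+\epsilon)=-5/\epsilon.
\]
The metric is complete, the origin $p$ has $\inj(p)=\infty$, and $B_2(p)$ is flat. Geodesics of length $\le1$ from points of $B_1(p)$ stay in $B_2(p)$, so (\ref{hyp}) holds with $r=1$.

On the other hand, along a ray from $p$ the function
\[
j(t)=\varphi(t)\int_{2-\epsilon}^t\varphi^{-2}\qquad(t\ge2-\epsilon)
\]
is the length of a normal Jacobi field vanishing at $t=2-\epsilon$, and
\[
j'(2+\epsilon)\le-\frac5\epsilon\cdot\frac{2\epsilon}9+1<0.
\]
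Hence $\foc(U)\le\foc(B_2(p))\le2\epsilon$. The lower bound in (\ref{xu}) is therefore at most $2\epsilon$, while Theorem \ref{thm-conv} gives $\conv(p)\ge1$.
\end{example}

\end{document}
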